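\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\RG}{\mathrm{RG}}

\begin{document}

\title{Rank gradient, cost and Lebesgue density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ab\'ert and Nikolov
that the rank gradient of a Farber chain is one less than the cost of its
boundary action.

Generators for the subgroups in the chain are obtained from an arbitrary
measurable spanning graph by taking a vote in each coset.
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a finitely generated group and
$\Gamma=\Gamma_0\geq\Gamma_1\geq\ldots$ is a \emph{chain}, meaning that every
$\Gamma_n$ has finite index. Ordered by inclusion, the right cosets of the
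$\Gamma_n$ form the \emph{coset tree} $T$, and the rays issuing from its root
form the \emph{boundary} $\partial T$. Right multiplication gives an action of
$\Gamma$ on $\partial T$ that preserves the natural probability measure. The
chain is called \emph{Farber} when almost all stabilizers of this action are
trivial.

Write $d(H)$ for the least size of a generating set of a group $H$. Lackenby's
\emph{rank gradient} \cite{lack} is the number
\begin{equation*}
\RG(\Gamma,(\Gamma_n))=\lim_{n\to\infty}
\frac{d(\Gamma_n)-1}{|\Gamma:\Gamma_n|}.
\end{equation*}
Its measurable counterpart is the \emph{cost} of Levitt \cite{levitt} and
Gaboriau \cite{gab}, whose definition we recall in Section \ref{basics}. Our
aim is a simple proof of the main theorem of \cite{an}.

\begin{theorem}[Ab\'ert--Nikolov]\label{main}
If the chain $(\Gamma_n)$ is Farber and $E$ is the orbit relation of $\Gamma$
on $\partial T$, then
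\begin{equation*}
\RG(\Gamma,(\Gamma_n))=\cost(E)-1.
\end{equation*}
\end{theorem}

Ab\'ert and Nikolov used this to show that a positive answer to the Fixed Price
problem would refute the Rank vs Heegaard genus conjecture. The conjecture has
since been disproved by Li \cite{li}, and a group without fixed price is
announced in \cite{openai}. Theorem \ref{main} remains a basic tool for
passing between rank and cost; see \cite{ds} for a recent use.

\medskip

The substance of the theorem is the lower bound on the cost. One has to turn a
measurable graph spanning $E$ into a small generating set of some $\Gamma_n$.
The proof in \cite{an} (see also the notes \cite{kam}) first replaces the cost
by the product cost, now called groupoid cost. This involves modifying the
graph on a null set so that it generates at every point. The graph is then
enlarged to an open one. Finally, compactness is used to cut it down to a
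finite union of cylinders that still generates. The shortest version known to
us combines the form of this approximation lemma given by Ab\'ert and Weiss
\cite[Lemma 7]{aw} with the computation of the groupoid cost of a finite
action \cite[Lemma 21]{agn}. Another proof, based on ultraproducts, is due to
Carderi, Gaboriau and de la Salle \cite{cgs}. Ab\'ert and T\'oth \cite{at}
obtain related results through local-global convergence.

Our proof leaves the spanning graph as it is, and needs neither the groupoid
cost nor a lemma on approximating generating graphs. We draw an edge from a
coset $v$ to $v\gamma$ when more than $99\%$ of the rays $x$ through $v$ are
joined to $x\gamma$. This one definition does the work of the three steps
above. It produces few edges, since every edge needs many votes. By the
Lebesgue density theorem, almost every path of the spanning graph survives on
all deep enough levels. So the finite graph on level $n$ fails to reproduce
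only $o(|\Gamma:\Gamma_n|)$ edges of the Schreier graph, and we simply add
them.

What we contribute is this voting construction; the other ingredients are
known. Adding the few missing generator edges is a device of Gaboriau
\cite[Proposition IV.35]{gab}, also used in \cite{at}. Bounding a rank by the
number of independent cycles of a graph is Schreier's method, used for the
same purpose in \cite{an}. The upper bound on the cost is the construction of
\cite{an}.

\medskip

Section \ref{basics} sets up the notation and recalls two classical facts,
with their proofs. Section \ref{proof} proves Theorem \ref{main}. In Section
\ref{general} we observe that the same argument gives the formula of
\cite{an} for chains that are not Farber.

\section{Cost and labeled graphs}\label{basics}

Let $V_n$ be the set of right cosets of $\Gamma_n$, and put
\begin{equation*}
m_n=|V_n|,\qquad r_n=\frac{d(\Gamma_n)-1}{m_n},\qquad X=\partial T.
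\end{equation*}
A ray $x\in X$ meets $V_n$ in one vertex $x_n$, and $(x\gamma)_n=x_n\gamma$.
For $v\in V_n$, the \emph{shadow} $\Sh(v)=\{x\in X\mid x_n=v\}$ has measure
$\mu(\Sh(v))=1/m_n$. The shadows generate the Borel sets of $X$. We fix a
finite generating set $\Sigma$ of $\Gamma$.

We view a Borel set $S\subseteq E$ as a directed graph on $X$. It \emph{spans}
$E$ if any two points of an orbit are joined by a path in $S$, where edges may
be crossed in either direction. By definition,
\begin{equation*}
\cost(E)=\inf_{S\text{ spans }E}e(S),\qquad\text{where}\quad
e(S)=\int_X|\{y\mid (x,y)\in S\}|\,d\mu(x).
\end{equation*}
The proof below is unchanged if $S$ is only required to connect almost every
orbit.

A \emph{labeled graph} on a right $\Gamma$-set $V$ is a subset
$G\subseteq V\times\Gamma$, the pair $(v,\gamma)$ being an edge from $v$ to
$v\gamma$. A walk reads $\gamma$ when it crosses this edge forwards and
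$\gamma^{-1}$ when it crosses it backwards. The \emph{label} of the walk is
the product of what it reads. Thus a walk from $v$ with label $g$ ends at
$vg$.

\begin{lemma}[Schreier]\label{schreier}
Let $G$ be a finite labeled graph on $V_n$. Let $B$ be the set of pairs
$(v,s)\in V_n\times\Sigma$ such that no walk in $G$ from $v$ has label $s$.
Then
\begin{equation*}
r_n+1\leq\frac{|G|+|B|}{m_n}.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof.} In $G\cup B$, each $s\in\Sigma$ labels a walk from
every vertex. Reversing and concatenating walks, we see that the same holds
for each element of $\Gamma$. Hence $G\cup B$ is connected, and the labels of
the closed walks at the vertex $\Gamma_n$ are exactly the elements of
$\Gamma_n$. Backtracking does not affect labels, so $\Gamma_n$ is a quotient
of the fundamental group of $G\cup B$. That group is free of rank
$|G\cup B|-m_n+1$. $\square$

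\bigskip

The second fact concerns a single set and does not involve the action. It is
the density theorem for a tree, a special case of martingale convergence. We
include the usual proof for completeness.

\begin{lemma}[Lebesgue]\label{density}
Let $A\subseteq X$ be Borel and let $0<\theta<1$. Then almost every $x\in A$
satisfies $\mu(A\cap\Sh(x_n))>\theta/m_n$ for all large $n$.
\end{lemma}

\noindent\textbf{Proof.} Call a shadow \emph{thin} if $A$ fills at most a
fraction $\theta$ of it. Let $Z$ be the set of $x\in A$ for which $\Sh(x_n)$
is thin for infinitely many $n$. Given $\varepsilon>0$, choose a finite union
$C$ of shadows with $\mu(A\triangle C)<\varepsilon$. The maximal thin shadows
contained in $C$ are disjoint and cover $Z\cap C$. At least a fraction
$1-\theta$ of each lies in $C\setminus A$. Therefore
$\mu(Z)\leq\varepsilon+\varepsilon/(1-\theta)$, and so $\mu(Z)=0$. $\square$

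\section{Voting and rank gradient}\label{proof}

\noindent\textbf{Proof of Theorem \ref{main}.} We show that
\begin{equation*}
\limsup_n\,(r_n+1)\ \leq\ \cost(E)\ \leq\ \inf_n\,(r_n+1).
\end{equation*}

\medskip

\noindent\textbf{The upper bound.} Fix $n$ and put $Y=\Sh(\Gamma_n)$. Take
generators $h_1,\ldots,h_d$ of $\Gamma_n$ with $d=d(\Gamma_n)$, and right
coset representatives $t_1=1,t_2,\ldots,t_{m_n}$. Join each $y\in Y$ to the
points $yh_i$ and to the points $yt_j$ with $j\geq2$. The sets $Yt_j$ cover
$X$, so every point lies in $Y$ or is adjacent to $Y$. If $y$ and $yg$ both
lie in $Y$, then $g\in\Gamma_n$. As $Y$ is $\Gamma_n$-invariant, a word for
$g$ in the $h_i$ gives a path from $y$ to $yg$. Thus the graph spans $E$, and
\begin{equation*}
\cost(E)\leq\frac{d+m_n-1}{m_n}=r_n+1.
\end{equation*}

\medskip

\noindent\textbf{The lower bound.} Let $S$ span $E$, with $e(S)<\infty$. Label
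its edges by setting
\begin{equation*}
A_\gamma=\{x\in X\mid (x,x\gamma)\in S\},\qquad
M=\{(x,\gamma)\mid x\in A_\gamma\}.
\end{equation*}
Suppose that $x$ has trivial stabilizer, as almost every point does. Then the
edges of $S$ leaving $x$ correspond bijectively to the $\gamma$ with
$x\in A_\gamma$. Moreover, a path in $S$ from $x$ to $xs$ gives a walk in $M$
whose label $g$ satisfies $xg=xs$, so $g=s$. Hence
$\sum_\gamma\mu(A_\gamma)=e(S)$, and
\begin{equation}\label{walks}
\text{for almost every }x,\text{ each }s\in\Sigma
\text{ labels a walk in }M\text{ from }x.
\end{equation}

Now fix $0<\theta<1$ and take the vote:
\begin{equation*}
G_n=\bigl\{(v,\gamma)\in V_n\times\Gamma\ \bigm|\
\mu(A_\gamma\cap\Sh(v))>\theta/m_n\bigr\}.
\end{equation*}
Summing the defining inequality over $G_n$ gives
\begin{equation}\label{few}
\frac{|G_n|}{m_n}\leq\frac1\theta\sum_{\gamma\in\Gamma}\mu(A_\gamma).
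\end{equation}
In particular, $G_n$ is finite. Let $B_n$ be the set that Lemma
\ref{schreier} associates with $G_n$.

By Lemma \ref{density}, almost every $y\in X$ has the following property: for
each edge $(y,\gamma)$ of $M$, the pair $(y_n,\gamma)$ is an edge of $G_n$ for
all large $n$. Since $\Gamma$ is countable and preserves $\mu$, for almost
every $x$ this property holds at all points of the orbit of $x$. Take such an
$x$ that also satisfies (\ref{walks}), and let $s\in\Sigma$. The walk in
(\ref{walks}) has finitely many edges. So for all large $n$, the map
$y\mapsto y_n$ sends it to a walk in $G_n$ from $x_n$ with label $s$, which
means that $(x_n,s)\notin B_n$. By bounded convergence,
\begin{equation}\label{missing}
\frac{|B_n|}{m_n}=\sum_{s\in\Sigma}\mu\{x\mid (x_n,s)\in B_n\}
\longrightarrow0.
\end{equation}

Substitute (\ref{few}) and (\ref{missing}) into Lemma \ref{schreier}. Letting
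first $n\to\infty$ and then $\theta\to1$, we obtain
\begin{equation}\label{bound}
\limsup_n\,(r_n+1)\leq\sum_{\gamma\in\Gamma}\mu(A_\gamma).
\end{equation}
The right-hand side is $e(S)$, and taking the infimum over $S$ completes the
proof. $\square$

\section{Arbitrary chains}\label{general}

Ab\'ert and Nikolov deduce Theorem \ref{main} from a formula that holds
without the Farber condition \cite[Section 3]{an}. We did not need that
formula, but our argument proves it as well.

Say that a Borel labeled graph $M$ on $X$ \emph{generates} if each
$g\in\Gamma$ labels a walk in $M$ from every point. The \emph{product cost}
$\mathrm{pcost}(\Gamma,X)$ is the infimum, over all generating $M$, of
$\sum_\gamma\mu(A_\gamma)$, where $A_\gamma=\{x\mid(x,\gamma)\in M\}$.

\begin{theorem}[Ab\'ert--Nikolov]\label{anychain}
Every chain satisfies
\begin{equation*}
\RG(\Gamma,(\Gamma_n))=\mathrm{pcost}(\Gamma,\partial T)-1.
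\end{equation*}
\end{theorem}

\noindent\textbf{Proof.} A generating $M$ satisfies (\ref{walks}). The passage
from (\ref{walks}) to (\ref{bound}) used only that
$\sum_\gamma\mu(A_\gamma)$ is finite, and made no use of the Farber condition.
Hence $\limsup_n(r_n+1)\leq\mathrm{pcost}(\Gamma,X)$.

For the converse, keep the notation of the upper bound in Section \ref{proof}
and consider
\begin{equation*}
M=Y\times\{h_1,\ldots,h_d,t_2,\ldots,t_{m_n}\}.
\end{equation*}
Given $x\in Yt_a$ and $g\in\Gamma$, write $t_ag=ht_b$ with $h\in\Gamma_n$.
Walk from $x$ backwards along $t_a$ into $Y$, then along a word for $h$, and
then along $t_b$, omitting any step labeled $t_1$. This walk has label
$t_a^{-1}ht_b=g$. So $M$ generates, and $\mathrm{pcost}(\Gamma,X)\leq r_n+1$
for every $n$. $\square$

\end{document}
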